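\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\B{\operatorname{B}}
\def\C{\operatorname{C}}
\def\Int{\operatorname{Int}}
\def\st{\mathrm{st}}
\def\cu{\mathcal{U}}
\def\eps{\varepsilon}

\begin{document}

\title{Short proofs of the covering theorems for closed contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chekanov, van Koert and Schlenk proved that $\dim M+1$ contact charts suffice
to cover a closed connected contact manifold $(M,\xi)$, and they found the
least possible number of charts when $\dim M=3$. We give short proofs of both
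theorems. The first needs only Darboux's theorem, contact Hamiltonians and the
easy case of Sard's theorem. For the second we replace the analysis of
characteristic foliations by an argument with a link and a Heegaard splitting.
Co-orientability of $\xi$ is not assumed.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M$ be a smooth manifold of dimension $d=2n+1$. A hyperplane field $\xi$
on $M$ is a \emph{contact structure} if near each point $\xi=\ker\alpha$ for a
$1$-form with $\alpha\wedge(d\alpha)^n\neq0$. By Darboux's theorem there is
only one local model, namely the space $\RR^d_{\st}$ with coordinates
$(x,y,z)\in\RR^n\times\RR^n\times\RR$ and contact form
\[
\alpha_{\st}\,=\,dz+x\cdot dy .
\]
Our general reference for contact topology is \cite{Gei}.

\begin{definition}
A \emph{contact chart} is a contact embedding
$\phi\colon\RR^d_{\st}\to(M,\xi)$, and a \emph{contact ball} is a set of the
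form $\phi(\RR^d)$. For closed $M$, let $\C(M,\xi)$ be the least number of
contact balls with union~$M$, and let $\B(M)$ be the least number of open sets
diffeomorphic to $\RR^d$ with union~$M$.
\end{definition}

The purpose of this paper is to give simpler proofs of the two main results of
Chekanov, van Koert and Schlenk~\cite{CKS} on these numbers. The first one
holds in all dimensions.

\begin{main}\label{t:1}
Every closed connected contact manifold $(M,\xi)$ satisfies
\[
\B(M)\,\le\,\C(M,\xi)\,\le\,\dim M+1 .
\]
\end{main}

The only earlier proof known to us is the one in \cite{CKS}, which adapts a
symplectic construction of Rudyak and Schlenk~\cite{RS}. There each chart is
tiled by cubes in $d+1$ colours, the tilings of different charts are given very
different scales, and overlapping cubes of one colour are fused by induction.
We use no tilings and no scales. Instead we observe that if $M$ is covered by
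finitely many round coordinate balls, then \emph{every compact set that avoids
their boundary spheres lies in a single contact ball}. Using this for $d+1$
generic radii proves the theorem.

The second result concerns dimension~$3$. Here a contact structure is
\emph{overtwisted} if some embedded disc is tangent to it at all boundary
points, and \emph{tight} if there is no such disc.

\begin{main}\label{t:2}
For a closed connected contact $3$-manifold,
\[
\C(M,\xi)\,=\,
\begin{cases}
2 & \text{for tight $\xi$ on $S^3$},\\
3 & \text{for overtwisted $\xi$ on $S^3$, and for all $\xi$ on
    $\#_k(S^2\times S^1)$, $k\ge1$},\\
4 & \text{in all other cases}.
\end{cases}
\]
\end{main}

The hard part is to construct the covers by three contact balls. In \cite{CKS}
this is done with convex surfaces, the bifurcation theory of vector fields on
$S^2$, the classification of overtwisted structures, and contact connected
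sums. Our construction uses instead the existence of a supporting open book and
the Reidemeister--Singer theorem, and it treats all manifolds and all contact
structures in question at once. As in \cite{CKS}, the proof of
Theorem~\ref{t:2} also relies on the theorems of Bennequin and Eliashberg
on~$\RR^3$ and on the list of $3$-manifolds with $\B(M)\le3$. Each of these
results is stated where it is needed.

Several of our ideas have precedents. Shrinking a set by a cut-off contact
dilation is a basic tool of \cite{CKS}, where related arguments are traced to
\cite{EG}, and Propositions~\ref{p:tight} and~\ref{p:two} are proved
essentially as in \cite[Section~5]{CKS}. The proof of Lemma~\ref{l:chart} is
the usual conjugation trick for contractions, cf.~\cite{St}. The observation in
italics above is a contact relative of the theorem of Brown~\cite{Br} and
Doyle--Hocking~\cite{DH} that a closed connected manifold contains a dense open
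cell. Moran~\cite{Mo} used the complements of such cells to estimate the number
of cells in a cover, and the bound $d+1$ for covers by cells is due to
Luft~\cite{Lu} and Osborne--Stern~\cite{OS}.

Section~\ref{s:B} records the topological lower bounds, and
Section~\ref{s:charts} contains two lemmas on $\RR^d_{\st}$.
Theorem~\ref{t:1} is deduced from these two lemmas in Section~\ref{s:1}.
Sections~\ref{s:2}, \ref{s:links} and~\ref{s:three} are devoted to
Theorem~\ref{t:2}.

\section{Bounds for $\B(M)$}\label{s:B}

A closed manifold is not diffeomorphic to $\RR^d$, while every contact ball
is. Hence
\begin{equation}\label{e:lower}
2\,\le\,\B(M)\,\le\,\C(M,\xi).
\end{equation}
In dimension $3$ we shall use the following result of \cite{HM}; another proof
is given in \cite{GGH}.

\begin{theorem}[Hempel--McMillan]\label{t:HM}
If a closed connected $3$-manifold is a union of three open $3$-cells, then it
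is a connected sum of $S^3$ and finitely many $S^2$-bundles over $S^1$.
\end{theorem}

Put $M_0=S^3$ and $M_k=\#_k(S^2\times S^1)$ for $k\ge1$. A contact $3$-manifold
$M$ is orientable, because the sign of $\alpha\wedge d\alpha$ does not depend
on the local contact form $\alpha$. For such a manifold Theorem~\ref{t:HM}
therefore gives
\begin{equation}\label{e:four}
\B(M)\ge4\quad\text{unless $M$ is diffeomorphic to $M_k$ for some $k\ge0$}.
\end{equation}

\section{Contact charts}\label{s:charts}

The map $X\mapsto\alpha_{\st}(X)$ is a bijection from contact vector fields on
$\RR^d_{\st}$ to smooth functions, their \emph{contact Hamiltonians}, and its
inverse is a differential operator \cite[Section~2.3]{Gei}. Contact isotopies
can therefore be \emph{cut off}. Let $h_t$, $t\in[0,1]$, be a contact isotopy
starting at the identity, let $K$ be compact, and let $U$ be an open set
containing $\bigcup_t h_t(K)$. Multiply the Hamiltonian of $h_t$ by a function
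that has compact support in $U$ and equals $1$ near $\bigcup_t h_t(K)$. The new
time-one map has compact support in $U$ and agrees with $h_1$ on~$K$.

We apply this to the dilations and translations
\[
\delta_s(x,y,z)=(sx,sy,s^2z),\qquad
\tau_p(x,y,z)=(x+a,\;y+b,\;z+c-a\cdot y),
\]
where $s>0$ and $p=(a,b,c)\in\RR^d$. They satisfy
$\delta_s^*\alpha_{\st}=s^2\alpha_{\st}$, $\tau_p^*\alpha_{\st}=\alpha_{\st}$
and $\tau_p(0)=p$. Write $B_r$ for the open Euclidean ball of radius $r$ about
the origin, and set $B_\infty=\RR^d$.

\begin{lemma}\label{l:squeeze}
Let $0<r\le\infty$, let $K\subset B_r$ be compact, and let $O\subset B_r$ be
open and non-empty. Then some contactomorphism with compact support in $B_r$
maps $K$ into $O$.
\end{lemma}

\begin{proof}
Pick $p\in O$. The points $\tau_{tp}(0)=tp$, $t\in[0,1]$, lie in $B_r$. Hence
for small $\eps>0$ the set $K'=\delta_\eps(K)$ satisfies
$\tau_{tp}(K')\subset B_r$ for all $t\in[0,1]$, and $\tau_p(K')\subset O$.
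Moreover, $\delta_s(K)\subset B_r$ for $\eps\le s\le1$. Cut off these two
isotopies in $B_r$ and compose the resulting maps.
\end{proof}

We shall use Lemma~\ref{l:squeeze} inside contact charts, always extending the
contactomorphism to all of $M$ by the identity.

\begin{lemma}\label{l:chart}
Every point of a contact manifold equals $\phi(0)$ for some contact
chart~$\phi$.
\end{lemma}

\begin{proof}
By Darboux's theorem it is enough to find, for each $\eps>0$, a contact
embedding $\RR^d_{\st}\to B_{2\eps}$ fixing the origin. Set
$\delta=\delta_{1/2}$. Cutting off the dilations gives a contactomorphism $g$
with compact support in $B_{2\eps}$ such that $g=\delta$ on $B_\eps$. For
$k\ge0$ we then have
\[
g^{-(k+1)}\circ\delta^{k+1}\,=\,g^{-k}\circ\delta^{k}
\quad\text{on }\ \delta^{-k}(B_\eps).
\]
The open sets $\delta^{-k}(B_\eps)$ increase and exhaust $\RR^d$. The
restrictions of the maps $g^{-k}\circ\delta^k$ to these sets therefore fit
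together to a contact embedding of $\RR^d_{\st}$. It is the identity on
$B_\eps$, and its image $\bigcup_k g^{-k}(B_\eps)$ lies in $B_{2\eps}$.
\end{proof}

\section{Proof of Theorem~\ref{t:1}}\label{s:1}

\noindent
{\bf Idea of the proof.}
Cover $M$ by round coordinate balls, and call the union of their boundary
spheres a wall. A compact set that avoids the wall meets each ball in a compact
set. We can therefore empty the balls one after the other, pushing the contents
of each into a neighbour, until everything lies in one ball. Since a wall has
codimension one, $d+1$ generic walls have no common point.

\medskip
\noindent
{\bf 1. The complement of a wall}

\smallskip
\noindent
By Lemma~\ref{l:chart} and compactness there are contact charts
$\phi_1,\dots,\phi_m$ such that the sets $\phi_i(B_1)$ cover $M$. As $M$ is
connected, we can number them so that each $\phi_i(B_1)$ with $i\ge2$ meets an
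earlier one. For $r>1$ define the \emph{wall}
\[
W_r\,=\,\phi_1(\partial B_r)\cup\dots\cup\phi_m(\partial B_r).
\]
It is a finite union of compact hypersurfaces, and so it is closed and nowhere
dense.

\begin{proposition}\label{p:wall}
Every compact subset of $M\setminus W_r$ lies in a contact ball.
\end{proposition}

\begin{proof}
Set $V_i=\phi_i(B_r)$ and $\Omega_i=(V_1\cup\dots\cup V_i)\setminus W_r$, so
that $\Omega_m=M\setminus W_r$. We show by induction on $i$ that every compact
set $K\subset\Omega_i$ lies in a contact ball. For $i=1$ take $\phi_1(\RR^d)$.

Let $i\ge2$. The set $K\cap V_i$ is compact, since $K$ avoids
$\partial V_i\subset W_r$. The open set $V_i\cap\Omega_{i-1}$ is non-empty,
since $V_i$ meets an earlier $V_j$ and $W_r$ is nowhere dense. By
Lemma~\ref{l:squeeze} there is a contactomorphism $g$ of $M$ with support in
$V_i$ such that $g(K\cap V_i)\subset\Omega_{i-1}$. The rest of $K$ is fixed by
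$g$ and already lies in $\Omega_{i-1}$. Thus $g(K)\subset\Omega_{i-1}$. By the
induction hypothesis $g(K)$ lies in a contact ball $\cu$, and so $K$ lies in
the contact ball $g^{-1}(\cu)$.
\end{proof}

\noindent
{\bf 2. End of the proof}

\smallskip
\noindent
Consider the smooth functions $f_i=\|\phi_i^{-1}\|$ on
$\phi_i(\RR^d\setminus\{0\})$, so that $W_r=\bigcup_i f_i^{-1}(r)$. For any
indices $i_0,\dots,i_d\in\{1,\dots,m\}$, the map $(f_{i_0},\dots,f_{i_d})$ is a
smooth map from an open subset of the $d$-manifold $M$ to $\RR^{d+1}$, and so
its image has measure zero. Choose $(r_0,\dots,r_d)\in(1,\infty)^{d+1}$ outside
these finitely many images. Then
\[
W_{r_0}\cap\dots\cap W_{r_d}\,=\,\emptyset .
\]
The open sets $M\setminus W_{r_j}$ thus cover $M$. Shrink them to compact sets
$K_j\subset M\setminus W_{r_j}$ that still cover $M$. By
Proposition~\ref{p:wall} each $K_j$ lies in a contact ball, whence
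$\C(M,\xi)\le d+1$. Together with \eqref{e:lower} this proves
Theorem~\ref{t:1}. \qed

\section{Proof of Theorem~\ref{t:2}. Part I}\label{s:2}

We need two classical facts, proved in \cite{Be} and in \cite{El92,El93}
respectively.

\begin{theorem}\label{t:R3}
{\rm (i) (Bennequin)} The contact manifold $\RR^3_{\st}$ is tight.

{\rm (ii) (Eliashberg)} A tight contact manifold diffeomorphic to $\RR^3$ is
contactomorphic to $\RR^3_{\st}$.
\end{theorem}

\begin{proposition}\label{p:tight}
If $\xi$ is a tight contact structure on $S^3$, then $\C(S^3,\xi)=2$.
\end{proposition}

\begin{proof}
By Theorem~\ref{t:R3}\,(ii) the complement of any point is a contact ball, and
two such complements cover $S^3$.
\end{proof}

\begin{proposition}\label{p:two}
If $\C(M,\xi)=2$, then every compact set $K\subsetneq M$ lies in a contact
ball. If moreover $\dim M=3$, then $\xi$ is tight and $M$ is simply connected.
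\end{proposition}

\begin{proof}
Let $\cu_1,\cu_2$ be contact balls covering $M$, numbered so that
$\cu_1\setminus K\neq\emptyset$. The set $M\setminus\cu_2$ is a compact subset
of $\cu_1$. By Lemma~\ref{l:squeeze} some contactomorphism $g$ of $M$ maps it
into $\cu_1\setminus K$, and then $K\subset g(\cu_2)$. In dimension $3$ we
conclude that every smooth loop is contractible and, by
Theorem~\ref{t:R3}\,(i), that there is no overtwisted disc.
\end{proof}

\begin{proposition}\label{p:three}
For every $k\ge0$ and every contact structure $\xi$ on $M_k$ we have
$\C(M_k,\xi)\le3$.
\end{proposition}

We prove this in Section~\ref{s:three}. Granting it, Theorem~\ref{t:2} follows.
Indeed, if $M$ is none of the manifolds $M_k$, then $\C(M,\xi)=4$ by
\eqref{e:four} and Theorem~\ref{t:1}. If $M=M_k$, then $\C(M,\xi)\in\{2,3\}$ by
\eqref{e:lower} and Proposition~\ref{p:three}. By Propositions~\ref{p:tight}
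and~\ref{p:two}, the value is $2$ exactly if $k=0$ and $\xi$ is tight.

\begin{remark}
Proposition~\ref{p:two} also recovers the examples with
$\C(S^{2n+1},\xi)\ge3$ from \cite{CKS}. For $n\ge1$ some contact structure on
$S^{2n+1}$ contains a plastikstufe~\cite{NK}. This is a compact proper subset,
and $\RR^{2n+1}_{\st}$ contains no plastikstufe~\cite{Ni}.
\end{remark}

\section{Tightening links}\label{s:links}

In this section $(M,\xi)$ is any closed connected contact $3$-manifold. A link
in $M$ is \emph{transverse} if it is nowhere tangent to $\xi$.

\begin{theorem}\label{t:binding}
If $\xi$ is co-orientable, then $M$ contains a transverse link whose complement
is tight.
\end{theorem}

The link is the binding of an open book supporting $\xi$. Such an open book
exists by a theorem of Giroux \cite[Th\'eor\`eme~3]{Gi}, see also \cite{Et}.
The tightness of the complement of the binding is a standard fact, proved by
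Etnyre and Vela-Vick within the proof of \cite[Lemma~3.1]{EV}.

An isotopy through transverse links extends to a compactly supported contact
isotopy \cite[Theorem~2.6.12]{Gei}. We apply this in a tubular neighbourhood of
a transverse link $L$, where $\xi$ is always co-orientable, and obtain:
\begin{equation}\label{e:close}
\text{every link $C^1$-close to $L$ is the image of $L$ under a
contactomorphism of $M$.}
\end{equation}
The following name is modelled on the tightening curves of \cite{CKS}.

\begin{definition}
A transverse link $L\subset M$ is \emph{tightening} if every open subset of
$M\setminus L$ that is diffeomorphic to $\RR^3$ is a contact ball.
\end{definition}

This property is preserved by contactomorphisms and hence, by \eqref{e:close},
by small perturbations of the link.

\begin{lemma}\label{l:exist}
There is a tightening link in $(M,\xi)$.
\end{lemma}

\begin{proof}
If $\xi$ is co-orientable, combine Theorems~\ref{t:binding}
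and~\ref{t:R3}\,(ii). If not, let $\pi\colon\widetilde M\to M$ be the double
cover on which $\xi$ becomes co-orientable, and let
$\widetilde L\subset\widetilde M$ be a transverse link with tight complement.
A small perturbation of $\widetilde L$ turns the immersion
$\pi|_{\widetilde L}$ into an embedding, and by \eqref{e:close} the complement
stays tight. Then $L=\pi(\widetilde L)$ is a transverse link. An open subset of
$M\setminus L$ diffeomorphic to $\RR^3$ lifts to
$\widetilde M\setminus\widetilde L$. It is therefore tight, and so it is a
contact ball by Theorem~\ref{t:R3}\,(ii).
\end{proof}

\begin{lemma}\label{l:avoid}
Let $\cu_1,\dots,\cu_\ell$ be disjoint contact balls, where $\ell\ge0$, let
$K_i\subset\cu_i$ be compact, and let $G\subset M$ be a finite union of smooth
arcs. Then some tightening link is disjoint from
$K_1\cup\dots\cup K_\ell\cup G$.
\end{lemma}

\begin{proof}
Let $L$ be a tightening link. Applying Lemma~\ref{l:squeeze} in each $\cu_i$,
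we find a contactomorphism $g$ of $M$ with $g(K_i)\subset\cu_i\setminus L$ for
all $i$. The tightening link $g^{-1}(L)$ avoids every $K_i$. A small generic
perturbation of it is still tightening, still avoids every $K_i$, and also
avoids $G$.
\end{proof}

\section{Proof of Proposition~\ref{p:three}}\label{s:three}

We cover $M=M_k$ by the three smooth balls associated with a standard Heegaard
diagram, and arrange that each of them misses some tightening link.

\subsection{Standard Heegaard splittings}

A \emph{disc system} of a handlebody is a union of disjoint properly embedded
discs that cut it into a single ball. Call a Heegaard splitting \emph{standard}
if its two handlebodies have disc systems such that each boundary curve of
either system contains at most one point of the other system.

The manifold $M_k$ is the double of a handlebody of genus $k$, and this
splitting is standard: take a disc system on one side and the mirror image of a
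disjoint parallel copy on the other. A \emph{stabilization} is a connected sum
with the genus one splitting of $S^3$. It can be performed in an arbitrarily
small ball about any point of the Heegaard surface. It adds one disc to each
system, and the two new boundary curves meet each other once and miss the old
ones. Stabilizations of standard splittings are thus standard. By the
Reidemeister--Singer theorem, any two Heegaard splittings of a closed connected
$3$-manifold become isotopic after finitely many stabilizations
\cite[Theorem~1.1]{La}. Hence
\begin{equation}\label{e:RS}
\text{every Heegaard splitting of $M_k$ becomes standard after finitely many
stabilizations.}
\end{equation}

\subsection{The first two balls}

Choose a tightening link $L_-$ and a smooth triangulation of $M$ whose
$1$-skeleton $G$ contains $L_-$. By Lemma~\ref{l:avoid} with $\ell=0$ there is
a tightening link $L_+$ disjoint from $G$. The boundary $\Sigma$ of a thin
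regular neighbourhood of $G$ is a Heegaard surface with $L_-$ on one side and
$L_+$ on the other. Stabilizing away from the two links, we can assume by
\eqref{e:RS} that the splitting is standard. Thicken $\Sigma$ slightly and
write
\[
M\,=\,H_-\,\cup\,\bigl(\Sigma\times[-1,1]\bigr)\,\cup\,H_+ ,
\]
where $H_-$ and $H_+$ are disjoint closed handlebodies with
$\partial H_\pm=\Sigma\times\{\pm1\}$ and $L_\pm\subset\Int H_\pm$. They have
disc systems $D_\pm$ with $\partial D_\pm=c_\pm\times\{\pm1\}$, where each
component of $c_-$ and each component of $c_+$ contains at most one point of
$c_-\cap c_+$. Define
\[
\cu_\pm\,=\,\bigl(M\setminus H_\mp\bigr)\setminus
\bigl(D_\pm\cup(c_\pm\times[-1,1])\bigr).
\]
This is the interior of the handlebody $H_\pm\cup(\Sigma\times[-1,1])$ with a
disc system removed, and so it is diffeomorphic to $\RR^3$. It is disjoint from
the tightening link $L_\mp$. Hence $\cu_-$ and $\cu_+$ are contact balls.

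\subsection{The third ball}

What remains to be covered is
\[
X\,=\,M\setminus(\cu_-\cup\cu_+)\,=\,
D_-\,\cup\,D_+\,\cup\,\bigl((c_-\cap c_+)\times[-1,1]\bigr).
\]
This set consists of finitely many disjoint discs together with finitely many
arcs. The discs of $D_\pm$ avoid $L_\mp$, so thin open neighbourhoods of all
the discs are disjoint contact balls. By Lemma~\ref{l:avoid} there is a
tightening link $L_0$ disjoint from $X$.

Each disc meets at most one of the arcs. Every component of $X$ is therefore a
disc, or two discs joined by one arc, and its regular neighbourhoods are closed
$3$-balls. Choose these balls disjoint and inside the connected manifold
$M\setminus L_0$, and join them in a chain by thin tubes in $M\setminus L_0$.
The result is a single ball whose interior $\cu_0$ contains $X$. Since $L_0$ is
tightening, $\cu_0$ is a contact ball. Thus $M=\cu_-\cup\cu_0\cup\cu_+$ is a
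cover by three contact balls. This proves Proposition~\ref{p:three}, and with
it Theorem~\ref{t:2}. \qed

\end{document}
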